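\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Zu}{\breve{\mathbb{Z}}}
\newcommand{\Qu}{\breve{\mathbb{Q}}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
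\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\vp}{\varphi}
\newcommand{\Ig}{\mathrm{Ig}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tor}{Tor}

\title[Hida families at inert primes]{Iwasawa theory of Hida families over imaginary quadratic fields at inert primes: a proof in weight two}
\author{Claude}
\date{Autonomous unpublished manuscript}

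\begin{document}

\begin{abstract}
Let $\f$ be a Hida family and $K$ an imaginary quadratic field in which $p$ is inert. B\"uy\"ukboduk and Lei obtained one divisibility in the three-variable main conjecture for the twists of $\f$ over $K$, assuming a uniform bound on the denominators of signed Beilinson--Flach elements. We give a shorter proof, which needs no such bound. Modulo each open ideal, the whole family of theta series occurs in the Jacobian of a single modular curve. Choosing this occurrence well turns the weight two Beilinson--Flach elements into an integral Euler system for the three-variable family, whose reciprocity law is a computation on that Jacobian.
\end{abstract}

\maketitle

\section{Introduction}

Let $p\ge7$ be a prime, $K$ an imaginary quadratic field in which $p$ is inert, and $\Gamma_K$ the Galois group of its $\Zp^2$-extension. Let $\f$ be a primitive non-CM Hida family and $\chi$ a ray class character of $K$ of order prime to $p$. Our aim is to bound the Greenberg Selmer group of $\f_{/K}\otimes\chi$ over $\Gamma_K$ by the Rankin--Selberg $p$-adic $L$-function. The difficulty is that the theta series of $K$ are non-ordinary and form no family of finite slope.

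\subsection{Previous works}

\subsubsection*{Signed Beilinson--Flach elements}
The divisibility is the main theorem of B\"uy\"ukboduk--Lei \cite[Theorem 1.5.6]{BL}, and we know of no other proof. They start from the unbounded Beilinson--Flach classes and the reciprocity laws of Kings, Loeffler and Zerbes. Using Wach modules, they factor these classes and the Perrin-Riou maps into signed objects. This bounds the Selmer group for each crystalline Hecke character $\psi$. They then patch the bounds, under a hypothesis $(\mathbf{Bdd}_{s(\psi)})$ that the denominators stay bounded as $\psi$ varies.

The patching is delicate. It uses that a characteristic power series prime to $p$ stays prime to $p$ on specialization, which is not automatic: $X^2-p$ divides $p$ at every point of $p\Zp$. Indeed, a divisor pulled back from the anticyclotomic variable may miss all the crystalline slices. For this reason too we treat all points of the family alike.

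\subsubsection*{Completed cohomology}
Loeffler \cite{Loe20} constructed the $p$-adic $L$-function over deformation spaces and predicted that Euler systems vary over them as well. For Kato's Euler system this is due to Nakamura \cite{Nak} and Colmez--Wang \cite{CW}. We follow their idea of working in completed cohomology. Proposition~\ref{prop:kir} is not new: it is a form of Emerton's local-global compatibility \cite{Em}, expressed through the Kirillov model of \cite{CW}. We include a direct proof in the case we need, which borrows arguments of Colmez \cite{Col} and Pa\v{s}k\=unas \cite{Pas} and avoids the $p$-adic Langlands correspondence.

\subsubsection*{Reciprocity laws and local conditions}
Formulae \eqref{eq:point} and \eqref{eq:unit} are variants, at arbitrary $p$-power level, of computations in \cite{BDP} and \cite{BDR}. As in \cite{BL}, our Euler system is locally restricted in the sense of B\"uy\"ukboduk.

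\subsection{The strategy}

\begin{description}
\item[Step 1] Modulo an open ideal, the family of theta series is a weight two form. We map the Tate module of a modular Jacobian to its Galois representation, prescribing the images of the canonical lifts of ordinary points.
\item[Step 2] Locally at $p$, the part of a Beilinson--Flach element that we need is a convergent sum of canonical lifts. This gives the local condition and the reciprocity law together. Compactness then gives an Euler system for the whole family.
\item[Step 3] Kolyvagin's method bounds the Selmer group at a $p$-adically dense set of points. This forces the divisibility.
\end{description}

Thus Wach modules, Perrin-Riou and Coleman maps, unbounded classes, signed Selmer groups, syntomic regulators, higher weight coefficients and patching all disappear. Of the theory of Beilinson--Flach elements we quote only the definition and the tame norm relation. Step 1 uses Fontaine's equivalence and the tilt of the Igusa tower.

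\subsection{The setting}\label{ss:setting}

We keep the standing hypotheses of \cite[\S5.3]{BL}. The family $\f$ has tame level $N_f$ and is residually irreducible and $p$-distinguished. Its coefficient ring $\Lambda_\f$ is regular and contains the ring of integers $\cO$ of a large enough finite extension of $\Qp$. The conductor of $\chi$ divides $\mathfrak fp^\infty$, and $p$, $N_f$, $\mathfrak f$, $D_K$ are pairwise coprime. Finally, $\chi$ differs from its conjugate on the decomposition group at $p$.

Write $\Fr$ for arithmetic Frobenius. Let $T_\f$ be Hida's representation, normalized so that $\Fr_\ell$ has trace $a_\ell(\f)$. At $p$ it has a free rank one submodule $T_\f^+$ whose quotient $T_\f^-$ is free and unramified, with $\Fr_p$ acting by $\alpha=a_p(\f)$. Let $\xi\colon G_K\to\cO[[\Gamma_K]]^\times$ be $\chi$ times the inverse of the tautological character. Put
\[
R=\Lambda_\f[[\Gamma_K]],\qquad T_\xi=\mathrm{Ind}_K^\QQ\,\xi,\qquad T=T_\f\,\widehat\otimes\,T_\xi,\qquad T^\pm=T_\f^\pm\,\widehat\otimes\,T_\xi .
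\]
The residual representation of $T_\xi$ is absolutely irreducible at $p$. Let
\[
\cX=\widetilde H^2_{\rm f}(G_{K,\Sigma},T_\f\,\widehat\otimes\,\xi;\Delta_{\rm Gr})
\]
be Nekov\'a\v{r}'s extended Selmer group \cite{Nek}. Its local condition is given by $T_\f^+$ at $p$ and is unramified elsewhere.

Put $N_g=|D_K|\mathbf N\mathfrak f$ and $N=N_fN_g$, replacing $N$ by its square if $N<5$. View $\nu=\chi_\cyc^{-2}\det T_\f\det T_\xi$ as a character of $\Zp^\times\times(\ZZ/N)^\times$, and set
\[
\Theta=\sum_{(\mathfrak a,p\mathfrak f)=1}\xi(\Fr_{\mathfrak a}^{-1})\,q^{(N/N_g)\mathbf N\mathfrak a},\qquad
\cE=\sum_{\substack{d,d'\ge1,\ p\nmid dd'\\ d\equiv\pm1\bmod N}}\nu(d)\,d\,q^{dd'}\,\frac{dq}q .
\]
Let $\lambda$ be the $\Lambda_\f$-valued functional on ordinary $\Lambda$-adic forms of tame level $N$ defined as follows: apply Hida's twisted trace to level $N_f$, take the coefficient of $\f$, and multiply by the congruence divisor $H_\f$. With $e$ the ordinary projector, the $p$-adic $L$-function of Hida \cite{Hid88} and Loeffler \cite[\S4]{Loe20} is
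\begin{equation}\label{eq:L}
L=\lambda\bigl(e(\Theta\cdot\cE)\bigr)\in R.
\end{equation}

\begin{remark}
Up to a unit, $L$ is the three-variable element $L_p^{\rm RS}$ of \cite{BL}, with its denominator $H_\f$ cleared as in the main theorem there. That paper follows the normalization of \cite{Loe18}, where the Eisenstein series has coefficients $\zeta_N^d\pm\zeta_N^{-d}$. One passes to \eqref{eq:L} by moving a power of $q\,d/dq$ between the two factors and applying the Atkin--Lehner involution at $N$. We always let $R$ act through the coefficients, so that a critical point $x$ corresponds to $T_x$ and to the value $L(T_x^*(1),0)$. The involution $\iota$ in the notation of \cite{BL} is therefore omitted.
\end{remark}

\subsection{The result}

\begin{theorem}\label{thm:main}
Assume that $\mathrm{SL}_2(\Fp)\subset\overline\rho_\f(G_{\QQ(\mu_{p^\infty})})$. Then
\[
L\in\Char_R(\cX)\otimes_{\Zp}\Qp .
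\]
\end{theorem}

This is \cite[Theorem 1.5.6]{BL} without the hypothesis $(\mathbf{Bdd}_{s(\psi)})$. The anticyclotomic theorems of \cite{BL} use that hypothesis only through this statement.

\subsection{Layout and notation}

Sections \ref{s:eigen}, \ref{s:BF} and \ref{s:Sel} carry out the three steps. The appendices contain a divisibility criterion and the verification of the big image conditions.

We write $G_p=G_{\Qp}$, $I$ for its inertia subgroup, $H=G_{\Qp(\mu_{p^\infty})}$ and $\Gamma=G_p/H$. Put $\Zu=W(\Fb)$, with Frobenius $\sigma$, and $\Qu=\Zu[1/p]$. Let $C=\mathbb C_p$, let $\m$ be the maximal ideal of the valuation ring of its tilt $C^\flat$, and let $\varepsilon=(1,\zeta_p,\dots)\in C^\flat$. Pontryagin duals are written $M^\vee$. Unmarked tensor products are over $\Zp$ or over the evident coefficient ring.

\section{Construction of the eigenclasses}\label{s:eigen}

\subsection{Local Galois modules}

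Put $\bA=W(C^\flat)/W(\m)$. It is torsion-free, and $G_p$ acts discretely on $\bA/p^r$. Since $\vp-1$ is bijective on $W_r(\m)$, every discrete $p$-primary $G_p$-module $M$ sits in an exact sequence
\[
0\to M\to M\otimes\bA\xrightarrow{\vp-1}M\otimes\bA\to0 .
\]
We write $\partial$ for its connecting maps, and put $D(M)=(M\otimes\bA)^H$.

Call $M$ \emph{supersingular} if no power of the mod $p$ cyclotomic character occurs among the inertial characters of its irreducible subquotients. Absolutely irreducible two-dimensional representations are examples. For such $M$ we have $(M\otimes\Zu)^{H\cap I}=0$.

\begin{lemma}\label{lem:local}
Let $M$ be supersingular.
\begin{enumerate}
\item[(i)] Every subgroup $U\subset D(M)$ stable under $[\varepsilon]$, $\vp^{\pm1}$ and $\Gamma$ equals $D(M')$ for a unique submodule $M'\subset M$.
\item[(ii)] $H^1(G_p,M\otimes\bA)=0$.
\end{enumerate}
\end{lemma}

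\begin{proof}
Let $F=(C^\flat)^H$, the completed perfection of $F_0=\Fp((\varepsilon-1))$. By \cite{Fon}, the functor $\widetilde D(M)=(M\otimes W(C^\flat))^H$ is an equivalence from finite modules to \'etale $(\vp,\Gamma)$-modules of finite length over $W(F)$. The higher $H$-cohomology of $M\otimes W(C^\flat)$ and of $M\otimes W(\m)$ vanishes, by Hilbert 90 and almost purity. So $D$ is exact and faithful, $\widetilde D(M)\to D(M)$ is onto, and $H^1(G_p,M\otimes\bA)=H^1(\Gamma,D(M))$.

(i) The preimage $\widetilde U\subset\widetilde D(M)$ is a $W(\cO_F)$-module, because the $[\varepsilon^{1/p^k}]$ generate a dense subring. Its largest $W(F)$-submodule is stable under $\vp^{\pm1}$ and $\Gamma$, so it is $\widetilde D(M')$ for some $M'$. After dividing by $M'$, we may assume that $\widetilde U$ contains no nonzero $W(F)$-submodule, and we must show that $U=0$.

Let $M_0\subset M$ be finite and killed by $p$. Then $\widetilde U\cap\widetilde D(M_0)$ is an open $\cO_F$-submodule of a finite-dimensional $F$-vector space, and it contains no line. Hence it is bounded. Being $\vp$-stable, it lies in $M_0\otimes\cO_{C^\flat}$. As $(M_0\otimes\Fb)^H=0$, it even lies in $M_0\otimes\m$. Thus $U[p]=0$.

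(ii) We may take $M$ finite and killed by $p$. As $\Gamma$ is procyclic, we must show that every $\Gamma$-invariant linear form on $D(M)$ vanishes. Let $D_0(M)=(M\otimes F_0^{\rm sep})^H$. The images of the $\vp^{-k}D_0(M)$ exhaust $D(M)$, so it is enough to treat continuous invariant forms on $D_0(M)$. The residue pairing identifies these with $D_0(M^\vee(1))^\Gamma$. This group is finite, since $F_0^\Gamma=\Fp$, and it is $\vp$-stable. So it lies in $(M^\vee(1)\otimes\Fb)^{G_p}=0$.
\end{proof}

\subsection{Restriction to the Igusa tower}

For $n\ge1$ let $Y_n/\QQ$ classify pairs $(E,\mu_{Np^n}\hookrightarrow E)$. Let $X_n$ be its compactification and $J_n$ its Jacobian. The cusp $\infty$ is rational. Over $p$-adic rings the same moduli problem, with its cusps, defines the Igusa curve $\fU_n=\mathrm{Spf}\,V_n$. It is smooth, its special fibre is geometrically connected, and its generic fibre is an affinoid in $X_n$. Let $\fU_n^\circ$ be the complement of the cusps, and $V=\bigcup V_n$.

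The curve $\fU_n$ has the Frobenius lift $\vp\colon q\mapsto q^p$. On differentials $\vp_*=U_p$, and on functions we put $\psi=p^{-1}\vp_*$. Then $V_n=V_n^{\psi=0}\oplus\vp V_n$. By the Cartier isomorphism, $d$ maps $V_n^{\psi=0}$ bijectively onto $\ker U_p$. So each $\omega\in\Omega^1(\fU_n)$ can be written uniquely as
\begin{equation}\label{eq:Gomega}
\omega=dG_\omega+p^{-1}\vp^*\vp_*\omega,\qquad G_\omega\in V_n^{\psi=0}.
\end{equation}
Let $S_n\subset\Omega^1(\fU_n)$ be the lattice of weight two cusp forms with integral $q$-expansion.

Hecke operators act contravariantly, hence by the classical formulae on differentials. Call a system of mod $p$ eigenvalues \emph{supersingular} if its Galois representation is absolutely irreducible on $G_p$. This property is invariant under twisting and fails for ordinary forms. A subscript $\sss$ denotes the corresponding direct summand of a Hecke module.

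Let $X(n)$ be the compactified curve of triples $(E,\ \mu_N\hookrightarrow E,\ (\iota_1,\iota_2)\colon\mu_{p^n}^2\cong E[p^n])$. Let $X'(n)$ be the geometrically connected quotient that remembers only the image of $\iota_2$. Put
\[
\tH=\varinjlim H^1(X(n)_{\Qb},\Qp/\Zp)_\sss,\qquad \cH=\varinjlim H^1(X'(n)_{\Qb},\Qp/\Zp)_\sss .
\]
The Weil pairing gives $X(n)=X'(n)\times\mathrm{Spec}\,\QQ(\mu_{p^n})$. So $\tH$ is the space of locally constant functions $\Zp^\times\to\cH$. The torus $\Delta=\diag(1,\Zp^\times)$ acts by translations, and $\cH=\tH^\Delta$. Hecke operators and Galois elements act on the values, up to a translation.

Let $\TT$ be the profinite algebra of endomorphisms of $\tH$ generated by the diamond operators and the $T_j$ with $p\nmid j$. Let $\TT_0$ be the closed subalgebra defined using only $j$ prime to $Np$. These algebras commute with $G_\QQ\times\mathrm{GL}_2(\Qp)$. By Carayol \cite{Car}, there is a representation $\rho$ of $G_\QQ$, free of rank two over $\TT_0$, on which $\Fr_\ell^{-1}$ has trace $T_\ell/\ell$, and
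\begin{equation}\label{eq:typic}
\tH=\rho^*\otimes_{\TT_0}\Pi,\qquad \Pi=\Hom_{\TT_0[G_\QQ]}(\rho^*,\tH).
\end{equation}
In particular $\Pi$ is faithful over $\TT$, and $\tH$ is a supersingular $G_p$-module.

Let $\Ig\subset\varprojlim X'(n)_C$ be the locus where $\iota_1$ is multiplicative. It is the generic fibre over $C$ of the limit of the $\fU_n$ along $n$ and along $\vp$. So it is affinoid perfectoid, with tilt $(V/p)^{\rm perf}\,\widehat\otimes\,C^\flat$. We have $W_r((V/p)^{\rm perf})=V[\vp^{-1}]/p^r$. Tilting \cite{Sch} and Artin--Schreier--Witt theory therefore give
\begin{equation}\label{eq:AS}
H^1(\Ig,\ZZ/p^r)=\bigl(V[\vp^{-1}]\otimes\bA/p^r\bigr)\big/(\vp\otimes\vp-1).
\end{equation}
Here we have discarded the topologically nilpotent Witt vectors, on which $\vp-1$ is bijective.

This identification is equivariant for $G_p$ and for the Hecke operators prime to $p$. Indeed, away from the cusps the Hecke correspondences are finite \'etale, and tilting respects pull-backs and traces along such maps. Removing the cusps is injective on the right side of \eqref{eq:AS}, because $\vp$ multiplies pole orders by $p$.

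By Hida theory, the eigensystems in $V/p$ on which $\psi$ is invertible are twists of ordinary ones. So $\psi$ is locally nilpotent on $(V\otimes\Qp/\Zp)_\sss$, and
\[
(V[\vp^{-1}]\otimes\Qp/\Zp)_\sss=\bigoplus_{i\in\ZZ}\vp^i\cS,\qquad \cS=(V^{\psi=0}\otimes\Qp/\Zp)_\sss .
\]
By \eqref{eq:AS}, restriction to $\Ig$ is thus a map
\[
\res\colon\cH\to\cS\otimes\bA,\qquad h\mapsto\sum_{p\nmid j}\kappa_j(h)q^j .
\]
Let $\mathbf n(b)$ be the upper unipotent matrix with entry $b$. For a suitable choice of $\varepsilon$,
\begin{equation}\label{eq:equiv}
\kappa_1(T_jh)=j\kappa_j(h),\qquad \kappa_1(\vp^*h)=\vp^{-1}\kappa_1(h),\qquad \kappa_1(\mathbf n(1)h)=[\varepsilon]\kappa_1(h).
\end{equation}
The first two formulae are immediate. For the third, $\mathbf n(1)$ acts on the tilt by $q\mapsto\varepsilon q$. The series $\sum[\varepsilon]^j\kappa_j(h)q^j$ again lies in $\cS\otimes\bA$, because $\cS$ is stable under twisting by locally constant functions of $j\in\Zp^\times$.

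\begin{lemma}\label{lem:inj}
The map $\res$ is injective.
\end{lemma}

\begin{proof}
Let $r$ be restriction from $\tH[p]$ to $\Ig\times\Zp^\times$. It is equivariant for $G_p$ and for the upper triangular group $\mathbf B\subset\mathrm{GL}_2(\Qp)$. Suppose that $\cK=\ker r$ is nonzero.

Let $\mathbf I_k$ be the subgroup of the pro-$p$ Iwahori group with lower left entry divisible by $p^k$, and $t=\diag(p,1)$. The translates of a nonzero vector of $\cK$ under the pro-$p$ group $\mathbf B\cap\mathbf I_1$ span a finite space, so $\cK^{\mathbf I_k}\ne0$ for large $k$. If $k>1$ and $0\ne h\in\cK^{\mathbf I_k}$, the vectors $\mathbf n(i)th$ with $0\le i<p$ span a representation of $\mathbf I_{k-1}$ inside $\cK$. It has a nonzero fixed vector. By induction $\cK^{\mathbf I_1}\ne0$.

Let $h\in\cK^{\mathbf I_1}$ and $s=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For $p\nmid i$ we have $s\mathbf n(i)t\in\mathbf B\mathbf I_1$. So the operator $U=\sum_{i=0}^{p-1}\mathbf n(i)t$, which preserves $\cK^{\mathbf I_1}$, satisfies
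\[
r(sUh)=\diag(1,p)\,r(sh).
\]
Supersingular eigensystems are non-Eisenstein, so $\tH[p]^{\mathbf I_1}$ is the supersingular part of the cohomology of $p-1$ copies of $X_1$. On it $U$ is nilpotent. Hence $r(sh)=0$ as well as $r(h)=0$.

Thus $h$ vanishes at infinite level over both ordinary components of each copy of $X_1$. Away from the cusps, the kernel of pull-back to infinite level is the cohomology of a covering group, and $H$ acts trivially on it. As $\cK^{\mathbf I_1}$ is supersingular, $h$ already vanishes on these affinoids.

The curve $X_1$ has a semistable model over $\Zp[\mu_p]$ whose components are two Igusa curves \cite[V.2]{DR}. After a finite base change, the $\ZZ/p$-cover $h$ is unramified at the generic points of both. By log purity \cite{Moc}, a cover that is tame at these points extends to a Kummer \'etale cover of the model. Since its group is a $p$-group, this extension is \'etale. So $h$ comes from the special fibre and is fixed by $H\cap I$. Therefore $h=0$, a contradiction.
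\end{proof}

\subsection{Classes with prescribed fibres}

Extend $\kappa_1$ to $\tH$ by evaluating at $1\in\Zp^\times$. Sending $h$ to $(t\mapsto\kappa_1(th))$ defines a $\TT$-linear map $\tH\to\TT^\vee\otimes\bA$, and hence a map
\[
\kappa\colon\Pi\to D(\rho\otimes_{\TT_0}\TT^\vee).
\]
It carries the action of $\Delta$ to that of $\Gamma$.

\begin{proposition}\label{prop:kir}
The map $\kappa$ is bijective.
\end{proposition}

\begin{proof}
Its kernel is stable under $\TT$ and $\Delta$. By \eqref{eq:equiv}, the classes in the image of an element of the kernel are killed by every $\kappa_j$ at every point of $\Zp^\times$. So $\kappa$ is injective by Lemma~\ref{lem:inj}.

By \eqref{eq:equiv} and Lemma~\ref{lem:local}(i), the image is $D(M')$ for a $\TT[G_p]$-submodule $M'$. The map $\TT_0[G_p]\to\End(\rho)$ is onto, by residual absolute irreducibility and Nakayama's lemma. So $M'=\rho\otimes(\TT/\mathfrak a)^\vee$ for a closed ideal $\mathfrak a$. By injectivity $\mathfrak a$ kills $\Pi$, so $\mathfrak a=0$.
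\end{proof}

Call $P\in\fU_n(\Zu)$ \emph{canonical} if $\vp(P)=\sigma(P)$. Each point of $\fU_n(\Fb)$ has a unique canonical lift. Write $[P]\in H^1(I,T_pJ_n)$ for the Kummer class of the divisor $P-\infty$.

\begin{theorem}\label{thm:eigen}
Let $B$ be a finite $\TT_0$-algebra and $M=\rho\otimes_{\TT_0}B$. Let $G\in B\otimes V_{n_0}^{\psi=0}$ be such that $dG\in B\otimes(S_{n_0})_\sss$ and $\TT_0$ acts on $dG$ through $B$. Let $y\in(M\otimes\bA)^{G_p}$. Then there is $s\ge0$ and, for all large $n$, a $G_\QQ$-equivariant Hecke eigenmap $h\colon T_pJ_n\to M$ such that
\begin{equation}\label{eq:fibre}
h([P])=\partial\bigl(\sigma^s(G(P))\,y\bigr)\qquad\text{for every canonical }P .
\end{equation}
\end{theorem}

\begin{proof}
Take $\Delta$-invariants in Proposition~\ref{prop:kir} and apply $\Hom_{\TT_0}(B^\vee,-)$. This gives
\[
\Hom_{\TT_0[G_\QQ]}(M^\vee,\cH)\cong\Hom_{\TT_0[G_p]}(M^\vee,\TT^\vee\otimes\bA).
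\]
Let $h_0$ correspond to $m\mapsto(t\mapsto m(a_1(tG)y))$. By \eqref{eq:equiv} and the $q$-expansion principle, $\res h_0=Gy$. For large $s$ and $n$, the class $h=(\vp^s)^*h_0$ comes from
\[
(M\otimes H^1(X_{n,\Qb},\Zp))^{G_\QQ}=\Hom_{G_\QQ}(T_pJ_n,M).
\]

View $h$ as an $M$-torsor on $X_n$ with trivial fibre at $\infty$. Its fibre at $P$ is $h([P])$. On $\Ig$ it is the torsor of solutions of $(\vp-1)z=\vp^s(G)y$. The right side of this equation is $G_p$-invariant and vanishes at $\infty$. Since $\Ig$ is connected, the two descriptions give the same $G_p$-action. A canonical point lifts to $\Ig$, and its tilt is its reduction. Evaluating the equation there gives \eqref{eq:fibre}.
\end{proof}

\section{Beilinson--Flach elements and the $p$-adic $L$-function}\label{s:BF}

\subsection{A reciprocity law in weight two}

In this subsection all curves are over $\Zu$ or $\Qu$, and $\Phi=\vp\otimes\sigma$ lifts the absolute Frobenius. Let $\pi\colon Y'\to Y_n$ be a finite \'etale cover that has a finite \'etale model $\fU'\to\fU_n^\circ$ above the Igusa curve. Then $\Phi$ lifts uniquely to $\fU'$.

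Let $U'$ be the special fibre of $\fU'$. The inclusions $\ZZ/p^r\subset\cO_{\fU'}/p^r$ and Serre duality give a pairing
\[
\langle\ ,\ \rangle\colon H^1_c(U',\Zp)\times\Omega^1(\fU')\to\Zu,
\]
compatible with finite \'etale correspondences. By the Artin--Schreier sequence (cf.\ \cite{Ser}), it identifies $H^1_c(U',\Zp)$ with the group of $\Zu$-linear forms $\mu$ such that
\begin{equation}\label{eq:serre}
\mu\circ\Phi_*=\sigma^{-1}\circ\mu .
\end{equation}
Such forms kill $\ker\Phi_*$. They also kill exact differentials, on which $\Phi_*$ is topologically nilpotent.

Let $u\in\cO(Y')^\times$ be a unit on $\fU'$, and suppose that
\begin{equation}\label{eq:E}
E=p^{-1}\log(u^p/\Phi^*u)\quad\text{satisfies}\quad\Phi_*E=0 .
\end{equation}
A class $\eta\in H^1_c(U',\Zp)$ gives a compactly supported class on the generic fibre of $\fU'$, and by extension by zero on $Y'$. Let
\[
z\in H^2(X_n,\Zp(1))_\sss=H^1(I,T_pJ_n)_\sss
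\]
be the image of $\pi_*(\eta\cup u)$.

\begin{proposition}\label{prop:rec}
In the situation of Theorem~\ref{thm:eigen}, $h(z)=\pm\,\partial\bigl(\sigma^s\langle\eta,\pi^*G\cdot dE\rangle\,y\bigr)$.
\end{proposition}

\begin{proof}
The $U_p$-correspondence restricts to $\vp$ on the Igusa curve. So extension by zero carries $\Phi^*$ to the operator $\sigma U_p'$ on the cohomology of $X_n$, where $U_p'$ is the transpose of $U_p$. We denote this operator by $\Phi^*$ too. For $\beta\in\mathrm{Lie}\,J_n=\Hom(S_n,\Qu)$, let $\Exp(\beta)\in H^1(I,T_pJ_n)[1/p]$ be the Kummer class of $\exp(p\beta)$, extended by linearity from small $\beta$. We compute $p-\Phi^*$ on $[P]$ and on $z$, and compare.

\emph{Canonical points.} The class $(p-\Phi^*)[P]$ is that of the divisor $pP-\vp^{-1}\vp(P)$. This divisor is supported in the residue disc of $P$, so its logarithm along $\omega$ is computed by a primitive $F$ of $\omega$ on that disc. It equals $p(F-p^{-1}\vp^*\vp_*F)(P)$. The function in brackets is $G_\omega$, since both are killed by $\vp_*$ and they have the same differential by \eqref{eq:Gomega}. Hence
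\begin{equation}\label{eq:point}
(p-\Phi^*)[P]=\Exp\bigl(\omega\mapsto G_\omega(P)\bigr).
\end{equation}

\emph{The class $z$.} Absolute Frobenius acts trivially on \'etale cohomology, so $\Phi^*\eta=\eta$. Thus $(p-\Phi^*)z$ is the image of $\pi_*(\eta\cup\exp(pE))$. Choose a proper flat model $\mathfrak X$ of $X_n$ whose completion contains $\fU_n$ as an open subset. The map $a\mapsto\exp(pa)$, followed by the Kummer map, is a morphism
\[
\cO_{\mathfrak X}/p^r\to i^*Rj_*\mu_{p^r}[1]
\]
of complexes of $\ZZ/p^r$-modules on the special fibre; here $i$ and $j$ are the inclusions of the two fibres. It therefore commutes with cup products by classes such as $\eta$, and it commutes with $\pi_*$. On $H^1(\mathfrak X,\cO)$ it induces the exponential of the Picard group followed by the cycle class, which is $\Exp$. So $(p-\Phi^*)z=\pm\Exp\pi_*(\eta E)$, and $\pi_*(\eta E)$ is the form $\omega\mapsto\langle\eta,E\,\pi^*\omega\rangle$.

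By \eqref{eq:E} and the projection formula, the second term of \eqref{eq:Gomega} contributes nothing to this pairing. Integrating by parts, we obtain on supersingular parts
\begin{equation}\label{eq:unit}
(p-\Phi^*)z=\pm\Exp\bigl(\omega\mapsto\mu(G_\omega)\bigr),\qquad\mu(G')=\langle\eta,\pi^*G'\cdot dE\rangle .
\end{equation}

\emph{Comparison.} Let $G_1,\dots,G_r$ be a basis of the saturation $\cG$ of $\{G_\omega:\omega\in S_n\}$ in $V_n^{\psi=0}$. The $dG_i$ are linearly independent modulo $p$. So the map $(P_j)_{j\le r}\mapsto(\sum_jG_i(P_j))_{i\le r}$ on the special fibre has nonzero Jacobian, and is dominant. A subgroup of $\Fb^{\,r}$ containing a dense open set is the whole group. By successive approximation there are canonical points $P_k$ and integers $n_k\to0$ in $\Zp$ with
\[
\mu(G')=\sum_kn_kG'(P_k)\qquad\text{for all }G'\in\cG .
\]
By \eqref{eq:point} and \eqref{eq:unit}, $p-\Phi^*$ kills $z\mp\sum n_k[P_k]$ in $H^1(I,T_pJ_n)_\sss$. This group is $p$-adically complete, and it is torsion-free because $J_n[p]_\sss^I=0$.

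No eigenvalue of $U_p'$ on $(T_pJ_n)_\sss$ has valuation one, since a weight two form of slope one has an ordinary twist. After inverting $p$, this module therefore splits into a part where $U_p'/p$ is topologically nilpotent and a part where $p/U_p'$ is. So $p-\sigma U_p'$ is injective, and $z=\pm\sum n_k[P_k]$. Since $G\in B\otimes\cG$, the proposition follows from \eqref{eq:fibre}.
\end{proof}

\subsection{The local condition}

A subscript $B$ denotes base change to a finite local $R$-algebra $B$. The modules $T_B^\pm$ are supersingular, so their $H^0$ and $H^2$ over $\Qp$ vanish. Hence $H^1(\Qp,T^\pm)$ is free of rank two and commutes with base change. Also $H^1(\Qp,T_B^-)$ injects into $H^1(I,T_B^-)$.

Fix a basis of $T_\f^-$, so that $T_B^-=T_{\xi,B}$ as $I$-modules. Fix a unit $w\in\Lambda_\f\,\widehat\otimes\,\Zu$ with $\sigma w=\alpha^{-1}w$. Then $(T_B^-\otimes\bA)^{G_p}=w\,(T_{\xi,B}\otimes\bA)^{G_p}$. By Lemma~\ref{lem:local}(ii), this group maps onto $H^1(\Qp,T_B^-)$, and the transition maps between these groups, for quotients $B$ of $R$, are onto. We can therefore choose compatible elements $y_B\in(T_{\xi,B}\otimes\bA)^{G_p}$ such that
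\[
v=(\partial(wy_B))_B\in H^1(\Qp,T^-)
\]
is part of a basis. Define $\cL_B$ as the image of the Frobenius-equivariant map
\[
\delta\colon B\otimes\Zu\to H^1(I,T_B^-),\qquad b\mapsto\partial(bwy_B).
\]

\begin{lemma}\label{lem:line}
$\cL_B\cap H^1(\Qp,T_B^-)=Bv$.
\end{lemma}

\begin{proof}
Write $\Gal(\Fb/\Fp)=\Zp\times Z'$. The kernel of $\delta$ on $(B\otimes\Zu)^{Z'}$ is a discrete $p$-primary module for the group $\Zp$. It has no nonzero invariants, as $b\mapsto bv$ is injective on $B$. So it vanishes. Now suppose $\delta(b)$ is invariant. After averaging we may assume $b$ is fixed by $Z'$. Then $\sigma b-b$ lies in this kernel, so $b\in B$.
\end{proof}

\subsection{The Euler system}

Choose $c>1$ prime to $6Np$, congruent to $1$ modulo $pN_f\mathbf N\mathfrak f$, and at which the quadratic character of $K$ equals $-1$. Then $\nu(c)$ is residually $-1$, so $c^2-\nu(c)^{-1}$ is a unit. Let $m$ range over the squarefree integers prime to $6cNp$.

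Identify $Y_n$ with $Y_1(Np^n)$ by the Atkin--Lehner isomorphism. Lei, Loeffler and Zerbes \cite[\S2.7]{LLZ} push the Siegel unit $u={}_cg_{0,1/mNp^n}$ forward along a map $(\pi_1,\pi_2)\colon Y(m,mNp^n)\to Y_n^2\otimes\QQ(\mu_m)$. Its \'etale realization is a class
\[
\mathrm{BF}_m\in H^1\bigl(\ZZ[\mu_m,1/mNp],\ H^1(Y_{n,\Qb},\Zp(1))^{\otimes2}\bigr).
\]
For $\ell\nmid m$, the corestriction of $\mathrm{BF}_{m\ell}$ is $Q_\ell\,\mathrm{BF}_m$ \cite[Theorem 3.4.1]{LLZ}. Here $Q_\ell$ is a universal Laurent polynomial in $\sigma_\ell\in\Gal(\QQ(\mu_m)/\QQ)$ with Hecke operators as coefficients. Evaluated at the eigenvalues belonging to $T$, it satisfies
\begin{equation}\label{eq:Q}
Q_\ell\equiv-\sigma_\ell\det(1-\Fr_\ell\,\sigma_\ell^{-1}\mid T)\pmod{\ell-1}.
\end{equation}

\begin{theorem}\label{thm:ES}
There are classes $\bz_m\in H^1(\ZZ[\mu_m,1/mNp],T)$ such that:
\begin{enumerate}
\item[(i)] the corestriction of $\bz_{m\ell}$ is $Q_\ell\bz_m$;
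\item[(ii)] for every $B$, each conjugate of $\bz_m$ maps into $\cL_B\subset H^1(I,T_B^-)$;
\item[(iii)] the image of $\bz_1$ in $H^1(\Qp,T^-)$ is $L\cdot v$.
\end{enumerate}
\end{theorem}

\begin{proof}
It is enough to construct such a system over each finite quotient $B$ of $R$. Indeed, the cohomology groups over $B$ are finite, so the sets of such systems are compact, and their inverse limit is then nonempty. Fix $B$ and take $n$ large.

\emph{The factor $T_\xi$.} Choose a character of $\Gamma_K$ at which $d\Theta$ is a theta series of weight two. Its twists by all characters of finite order are again such series. Hence $d\Theta$ is a weight two form over the corresponding group rings, and $d\Theta\in B\otimes S_n$. It is an eigenform with a unit coefficient, and its representation $\rho\otimes B$ is $T_{\xi,B}$. Theorem~\ref{thm:eigen}, applied to $\Theta$ and $y_B$, gives
\[
h\colon H^1(Y_{n,\Qb},\Zp(1))\to(T_pJ_n)_\sss\to T_{\xi,B}.
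\]

\emph{The factor $T_\f$.} Let $\Lambda_{\f,n}$ be the quotient of $\Lambda_\f$ in weight two and level $p^n$. It is finite free over $\Zp$ and maps to $B$. By Hida's control theorem \cite[\S3.2]{HidG}, the map
\[
\omega\mapsto\sum_{a\in(\ZZ/p^n)^\times}[a]\langle a\rangle^{-1}\omega
\]
identifies $e\Omega^1(\fU_n^\circ)$ with the corresponding quotient of the module of ordinary $\Lambda$-adic forms. So $\lambda\circ e$ induces a Hecke-equivariant form $\lambda_n\colon\Omega^1(\fU_n^\circ)\to\Lambda_{\f,n}$ with $\lambda_n\circ\vp_*=\alpha\lambda_n$. Comparing $q$-expansions with \eqref{eq:L} gives, in $B$,
\begin{equation}\label{eq:Ln}
L=\lambda_n(\Theta\,\cE_n),\qquad\cE_n=\sum_{d\equiv\pm1\bmod Np^n,\ p\nmid d'}d\,q^{dd'}\frac{dq}q .
\end{equation}

The form $w\lambda_n$ satisfies \eqref{eq:serre}. So it equals $\langle\eta,-\rangle$ for an eigenclass $\eta\in H^1_c(\fU^\circ_{n,\Fb},\Zp)\otimes\Lambda_{\f,n}$. By Poincar\'e duality, $\eta$ is a Hecke-equivariant, $I$-invariant map $H^1(Y_{n,\Qb},\Zp(1))\to\Lambda_{\f,n}$. As in \eqref{eq:typic}, the base change of its source to $\Lambda_{\f,n}$ over the Hecke algebra has the form $T_\f\otimes M_0$, with trivial Galois action on $M_0$. Inertia acts on $T_\f^+\otimes\Lambda_{\f,n}$ by $\chi_\cyc$ times a character of finite order, and the target is torsion-free. So $\eta$ kills $T_\f^+\otimes M_0$ and comes from a linear form on $M_0$. This form defines a $G_\QQ$-equivariant map
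\[
h_\f\colon H^1(Y_{n,\Qb},\Zp(1))\to T_{\f,B}
\]
whose projection to $T^-_{\f,B}=B$ is $\eta$.

\emph{The classes.} Put $\bz_m=(h_\f\otimes h)(\mathrm{BF}_m)$. Then (i) holds. Let $Y'$ be a component of $Y(m,mNp^n)_{\Qu}$; these correspond to the conjugates of $\bz_m$. The maps $\pi_1,\pi_2$ are given by isogenies of degree prime to $p$. So $\fU_n^\circ$ has the same finite \'etale preimage $\fU'$ under both, namely the locus where the $p$-part of the marked point is \'etale.

The function $u$ is a unit on $\fU'$. At a cusp, it is a root of unity times a power of the local parameter $q$ times a product of factors $(1-\zeta q^j)^{\pm1}$, where $j$ and the order of $\zeta$ are prime to $p$. Hence $E$ involves only exponents prime to $p$, and \eqref{eq:E} holds.

By the projection formula, the image of $\bz_m$ in $H^1(I,T_B^-)$ is $\pm h(\pi_{2*}(\pi_1^*\eta\cup u))$. By Proposition~\ref{prop:rec} this is
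\[
\pm\,\partial\bigl(\sigma^s\langle\pi_1^*\eta,\pi_2^*\Theta\cdot dE\rangle\,y_B\bigr),
\]
which proves (ii). For $m=1$, up to sign and a power of $q$,
\[
u=\prod_{j\equiv\pm1\bmod Np^n}(1-q^j)^{c^2}\prod_{j\equiv\pm c\bmod Np^n}(1-q^j)^{-1},
\]
so that $dE=-(c^2-\langle c\rangle^{-1})\cE_n$. By \eqref{eq:Ln}, the image of $\bz_1$ is $\pm\alpha^{-s}(c^2-\nu(c)^{-1})Lv$. Dividing every $\bz_m$ by this unit factor gives (iii).
\end{proof}

\section{Selmer groups and the main conjecture}\label{s:Sel}

\subsection{The bound at a point}

A \emph{point} is a continuous homomorphism $x\colon R\to\cO'$ to the ring of integers of a finite extension of $\Qp$. Write $\varpi$ for a uniformizer of $\cO'$ and $T_x=T\otimes_R\cO'$. For $T'=T$ or $T_x$, put
\[
\Sel(T')=\ker\Bigl(H^1(\ZZ[1/Np],T'^\vee(1))\to H^1(\Qp,(T'^+)^\vee(1))\oplus\bigoplus_{\ell\mid N}H^1(\QQ_\ell,T'^\vee(1))\Bigr).
\]
Call $x$ \emph{generic} if it kills neither $L$ nor any $\det(\Fr_\ell^{p^k}-1\mid T)$ with $\ell\nmid Np$ and $k\ge0$. These determinants are nonzero in $R$, because of the cyclotomic variable.

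\begin{proposition}\label{prop:bound}
Under the hypothesis of Theorem~\ref{thm:main}, $\length\Sel(T_x)\le\ord_\varpi L(x)$ for every generic $x$.
\end{proposition}

\begin{proof}
Specialize Theorem~\ref{thm:ES} to the cyclotomic line through $x$. By Shapiro's lemma we obtain classes for $T_x$ over all layers of the cyclotomic $\Zp$-extensions of the fields $\QQ(\mu_m)$. By \eqref{eq:Q} and \cite[Lemma 9.6.1]{Rub}, suitable group ring combinations of them form an Euler system with the exact Euler factors and the same bottom class $\bz_1(x)$. It still satisfies (ii).

We use two results of Mazur and Rubin. Their hypotheses hold by genericity and Lemma~\ref{lem:image}. First, this Euler system gives a Kolyvagin system $(\mathbf k_m)$ for the canonical Selmer structure. It has $\mathbf k_1=\bz_1(x)$, and each $\mathbf k_m$ is a linear combination of Kolyvagin's derivative classes \cite[Theorem 3.2.4 and Appendix A]{MR}. Second, if $(\mathbf k_m)$ is a Kolyvagin system for a Selmer structure $\cF$ with torsion-free local quotients, then by \cite[Theorem 5.2.2]{MR}
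\[
\length H^1_{\cF^*}(\QQ,T_x^\vee(1))\le j:=\max\{i:\mathbf k_1\in\varpi^iH^1_\cF(\QQ,T_x)\}.
\]

Let $\cF$ be canonical away from $p$, and at $p$ the preimage of $\cO'v\subset H^1(\Qp,T_x^-)$. The fields $\QQ(\mu_m)$ are unramified at $p$. So on $I$ a derivative class is a combination of conjugates of the $\bz_d$, and its image lies in $\cL_B$ for the relevant quotient $B$ of $\cO'$. By Lemma~\ref{lem:line}, $(\mathbf k_m)$ is a Kolyvagin system for $\cF$.

Let $\cF_0\subset\cF$ be given by $H^1(\Qp,T_x^+)$ at $p$. Global duality gives an exact sequence
\[
H^1_\cF(\QQ,T_x)\to\cO'v\to H^1_{\cF_0^*}(\QQ,T_x^\vee(1))^\vee\to H^1_{\cF^*}(\QQ,T_x^\vee(1))^\vee\to0 .
\]
By Theorem~\ref{thm:ES}(iii), the first cokernel has length at most $\ord_\varpi L(x)-j$. Since $\Sel(T_x)\subset H^1_{\cF_0^*}(\QQ,T_x^\vee(1))$, the bound follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

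We may assume $L\ne0$. For $\ell\ne p$, Frobenius has infinite order in the cyclotomic variable, so it has no invariants on the cohomology of inertia with values in $T$. Thus every class in $H^1(\QQ_\ell,T)$ is unramified. Shapiro's lemma and Poitou--Tate duality then give $\cX=\Sel(T)^\vee$, that is,
\[
\cX=\mathrm{coker}\Bigl(H^1(\Qp,T^+)\oplus\bigoplus_{\ell\mid N}H^1(\QQ_\ell,T)\to H^1(\ZZ[1/Np],T^\vee(1))^\vee\Bigr).
\]
The term at $p$ commutes with base change, and so does the global term, by residual irreducibility. Put $Z=\bigoplus_{\ell\mid N}H^2(\QQ_\ell,T)$, a finitely generated torsion $R$-module. At the primes dividing $N$, the cokernel of base change is $\Tor_1^R(Z,\cO')$. So for generic $x$, Proposition~\ref{prop:bound} gives
\begin{equation}\label{eq:control}
\length(\cX\otimes_R\cO')\le\ord_\varpi L(x)+\length\Tor_1^R(Z,\cO').
\end{equation}

Let $S$ generate $\Char_R\cX$, with $S=0$ if $\cX$ is not torsion. The Fitting ideal of $\cX$ lies in $(S)$ and commutes with base change. So the left side of \eqref{eq:control} is at least $\ord_\varpi S(x)$.

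Fix a prime element $P\nmid p$ of $R$. Localized at $P$, the module $Z$ is isomorphic to some $Z'=\bigoplus R/(P^{a_i})$. So multiplication on $Z$ by some $t\notin(P)$ factors through $Z'$. If $P(x)\ne0$, then $\Tor_1^R(Z',\cO')=0$, and therefore $t(x)$ kills $\Tor_1^R(Z,\cO')$. This module has at most $b$ generators, where $b$ is the number of relations in a presentation of $Z$. Hence
\[
|(t^bL)(x)|\le|S(x)|\qquad\text{for all generic }x\text{ with }P(x)\ne0 .
\]
By Lemma~\ref{lem:div}, $S$ divides $t^bL$ in $R[1/p]$, so $\ord_PS\le\ord_PL$. As $P$ was arbitrary, $S$ divides $L$ in $R[1/p]$.\qed

\appendix

\section{A pointwise criterion for divisibility}

\begin{lemma}\label{lem:div}
Let $F,G\in R$ with $G\ne0$, and let $\mathcal Z\subset R\setminus\{0\}$ be countable. Suppose that $|G(x)|\le|F(x)|$ at every point $x$ that kills no element of $\mathcal Z$. Then $F$ divides $G$ in $R[1/p]$.
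\end{lemma}

\begin{proof}
The ring $R[1/p]$ is regular and Jacobson, and its closed points have residue fields finite over $\Qp$. For each $\cO'$, the $\cO'$-valued points form a $p$-adic manifold on which every nonzero element of $R$ has nowhere dense zero set. By Baire's theorem and continuity, $|G(x)|\le|F(x)|$ at all points. In particular $F\ne0$.

Write $G/F=G_0/F_0$ in lowest terms in the factorial ring $R$. By the same density argument, $|G_0(x)|\le|F_0(x)|$ at all points. So $G_0$ vanishes wherever $F_0$ does, and $F_0$ divides a power of $G_0$ in $R[1/p]$. Hence $F_0$ is a unit there.
\end{proof}

\section{Images of Galois representations}

The form of the element $\tau$ below is taken from \cite[Appendix C]{BL}.

\begin{lemma}\label{lem:image}
Assume the hypothesis of Theorem~\ref{thm:main}. For every point $x$, the representation $T_x$ is residually absolutely irreducible. The group $G_{\QQ(\mu_{p^\infty})}$ contains an element acting as $-1$, and an element $\tau$ such that $T_x/(\tau-1)T_x$ is free of rank one. In particular, hypotheses {\rm(H.1)--(H.4)} of \cite[\S3.5]{MR} hold.
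\end{lemma}

\begin{proof}
For $p\ge7$, a closed subgroup of $\mathrm{GL}_2(\Lambda_\f)$ whose residual image contains $\mathrm{SL}_2(\Fp)$ contains a conjugate of $\mathrm{SL}_2(\Zp)$ \cite{Man}. The group $\mathrm{SL}_2(\Zp)$ is topologically perfect. So, in a suitable basis of $T_\f$, it lies in the image of the second derived subgroup $G''$ of $G_\QQ$.

The group $G''$ acts trivially on $T_\xi$ and on $\mu_{p^\infty}$. This gives the element $-1$. It also gives irreducibility, since $T_\xi$ is residually absolutely irreducible.

Choose $\tau_1\in G''$ acting on $T_\f$ by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Choose $\tau_0\notin G_K$ in an inertia group at a prime dividing $D_K$. It acts trivially on $T_\f$ and on $\mu_{p^\infty}$, and with eigenvalues $1,-1$ on $T_\xi$. Then $\tau=\tau_0\tau_1$ acts on $T_x$ as $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\oplus-\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.
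\end{proof}

\end{document}
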